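\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\V}{\mathbb V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Continuum many covers of atoms]{Continuum many covers of atoms for De Morgan monoids and relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each of the two non-idempotent minimal varieties of De Morgan monoids has exactly $\cont$ covers, and we find the exact point at which the continuum appears. Only finitely many covers satisfy $x^3=x^2$, while continuum many satisfy $x^4=x^3$. Only finitely many semilinear covers satisfy $x^4=x^3$, while continuum many satisfy $x^5=x^4$. We also show that exactly ten semisimple join-irreducible covers have a simple member with an idempotent strictly between the identity and the top. The semilinear construction yields continuum many pretabular extensions of the relevance logic $\mathbf R$ with the linearity axiom. It also yields continuum many covers of an atom in the lattice of varieties of relation algebras.
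\end{abstract}

\maketitle

\section{Introduction}

A \emph{De Morgan monoid} is an algebra $\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ in which $\langle A;\wedge,\vee\rangle$ is a distributive lattice, $\langle A;\cdot,e\rangle$ is a commutative monoid, and
\begin{equation}\label{axioms}
\neg\neg x=x,\qquad x\le x^2,\qquad xy\le z\iff \neg z\cdot y\le\neg x .
\end{equation}
Put $f=\neg e$ and $x\to y=\neg(x\cdot\neg y)$. Varieties of De Morgan monoids correspond to axiomatic extensions of the relevance logic $\mathbf R^{\mathbf t}$. A variety is \emph{$k$-potent} if it satisfies $x^{k+1}=x^k$. It is \emph{semisimple} if its subdirectly irreducible members are simple, and \emph{semilinear} if they are chains. It is \emph{pretabular} if it is not generated by a finite algebra but each proper subvariety is.

\subsection*{Previous results}
Moraschini, Raftery and Wannenburg \cite{MRW1} showed that there are four minimal varieties of De Morgan monoids. They are generated by the Boolean algebra $\mathbf 2$, the Sugihara monoid $\bS_3$, and two algebras $\bC_4$ and $\bD_4$ with universe $\{\neg(f^2),e,f,f^2\}$. In $\bC_4$ we have $e<f$, and in $\bD_4$ the elements $e,f$ are incomparable.

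In \cite{MRW2} the same authors studied the join-irreducible covers of these atoms. The variety $\V(\mathbf 2)$ has none and $\V(\bS_3)$ has one. The variety $\V(\bC_4)$ has exactly ten that are not semisimple, and all those of $\V(\bD_4)$ are semisimple. What remains is the family of semisimple join-irreducible covers of $\V(\bC_4)$ and $\V(\bD_4)$. We call these \emph{s-covers}. For each of the two atoms, \cite[\S\S9--10]{MRW2} gives a countably infinite list of s-covers, in which only finitely many are $k$-potent for any fixed $k$.

Fallahi and Raftery \cite{FR} later exhibited infinitely many semisimple pretabular varieties of semilinear De Morgan monoids, and likewise of relevant algebras, which are the $e$-free subreducts. Without the requirement of semilinearity, \'Swirydowicz \cite{Sw08} had found uncountably many pretabular varieties of relevant algebras, each of finite height.

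\subsection*{New results}

\begin{mainthm}\label{A}
Each of $\V(\bC_4)$ and $\V(\bD_4)$ has exactly $\cont$ covers in the lattice of varieties of De Morgan monoids. More precisely, the number of $k$-potent s-covers is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
 & k=2 & k=3 & k\ge4\\ \hline
\text{s-covers of }\V(\bC_4) & 7 & \cont & \cont\\
\text{s-covers of }\V(\bD_4) & 6 & \cont & \cont\\
\text{semilinear s-covers of }\V(\bC_4) & 2 & 4 & \cont
\end{array}
\]
\end{mainthm}

No variety containing $\bD_4$ is semilinear. The finite entries rest on the next classification, which assumes neither potency nor semilinearity. Its totally ordered case is \cite[Thm.~9.2]{MRW2}.

\begin{mainthm}\label{B}
Exactly ten s-covers have a simple member containing an idempotent $t$ with $e<t<f^2$. Five cover $\V(\bC_4)$ and are generated by algebras of sizes $5,6,6,8,8$. Five cover $\V(\bD_4)$ and are generated by algebras of sizes $6,8,8,8,12$. In every simple member of any other s-cover, $x\to x=e$ for all $x$ except the least and greatest elements.
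\end{mainthm}

We also raise the ``infinitely many'' of \cite{FR} to the largest possible cardinal.

\begin{mainthm}\label{C}
There are $\cont$ semisimple, semilinear, $4$-potent pretabular varieties of De Morgan monoids whose subvarieties form a three-element chain. The same holds for relevant algebras, with a four-element chain.
\end{mainthm}

These chains are as short as possible, since only finitely many varieties have smaller height \cite{MRW1,Sw99}.

Our method also applies to relation algebras. Let $\bT$ be the least subalgebra of the algebra of all binary relations on a set with at least three elements. It generates one of the three minimal varieties of relation algebras. Koussas and Kowalski \cite{KK}, who call it $\bA_3$, record that $21$ join-irreducible covers of $\V(\bT)$ had been found and that it was not known whether there are more; see also \cite{JL}. If associativity is weakened to semiassociativity, there are infinitely many covers \cite{JKM}, and in fact continuum many \cite{KK}. We obtain continuum many without weakening associativity.

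\begin{mainthm}\label{D}
In the lattice of varieties of relation algebras, $\V(\bT)$ has exactly $\cont$ covers. Continuum many of them are join-irreducible and consist of symmetric representable relation algebras.
\end{mainthm}

A finite signature has at most $\cont$ varieties, so only lower bounds are needed for the infinite counts.

\section{Preliminaries}

We use the following facts; see \cite[\S2]{MRW2}.

\begin{enumerate}
\item[(P1)] In a De Morgan monoid, $\neg$ is a lattice anti-automorphism and multiplication distributes over joins. We have $xy\le f$ iff $x\le\neg y$, and $xy\le z$ iff $y\le x\to z$. The element $x\to x$ is idempotent and $e\le x\to x$. If $f\le x$, then $x^3=x^2$.
\item[(P2)] A De Morgan monoid is simple iff $e$ has exactly one strict lower bound. For $\bX\in\{\bC_4,\bD_4\}$, say that $\bA$ has \emph{type $\bX$} if it is simple and its least subalgebra is $\bX$. Such an algebra has greatest element $\top=f^2$ and least element $\bot=\neg\top$. In it, $e$ is an atom, $f$ is a coatom, $\bot x=\bot$, and $\top x=\top$ for $x\ne\bot$. Moreover, every $x$ satisfies $e\le x$ or $x\le f$.
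\item[(P3)] If $\bA$ is a simple De Morgan monoid, then the subdirectly irreducible members of $\V(\bA)$ are simple, and each embeds in an ultrapower of $\bA$.
\end{enumerate}
Statement (P3) also holds for simple relation algebras, because relation algebras form a discriminator variety; see \cite{HH} and \cite[\S IV.9]{BS}.

In an algebra of type $\bX$,
\begin{equation}\label{fx}
fx=\top\quad\text{for all }x\notin\{\bot,e\}.
\end{equation}
To see this, let $z=\neg(fx)=x\to e$, so that $xz\le e$. Suppose $z\neq\bot$. Then $xz\top=\top$, so $xz\ne\bot$ and hence $xz=e$. Now $e=xz\le xz^2=z$, so $x\le xz=e$, a contradiction.

Let $\mathsf K$ be an s-cover of $\V(\bX)$. By join-irreducibility, all its proper subvarieties lie in $\V(\bX)$. So $\mathsf K$ is generated by any simple member $\bA\not\cong\bX$. By (P3), $\bX$ embeds in an ultrapower of $\bA$, and therefore $\bA$ has type $\bX$. Also by (P3), non-isomorphic finite simple algebras generate different varieties.

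We produce covers by a standard ultrapower argument; compare \cite[\S3]{KK}.

\begin{lem}\label{criterion}
Let $\bA$ be a De Morgan monoid of type $\bX$, or a simple relation algebra with least subalgebra $\bX=\bT$. Suppose that $\bA$ is generated by an element $a\notin X$. Suppose also that there is a finite set $\Sigma$ of unary terms such that, for every $x\in A\setminus X$, some embedding $\bA\to\bA$ sends $a$ to $\tau(x)$ for some $\tau\in\Sigma$. Then:
\begin{enumerate}
\item[(i)] every subalgebra of an ultrapower of $\bA$ is isomorphic to $\bX$ or contains a copy of $\bA$;
\item[(ii)] $\V(\bA)$ is a semisimple join-irreducible cover of $\V(\bX)$, and $\bA$ embeds in each of its simple members not isomorphic to $\bX$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bB$ be a subalgebra of $\bA^I/\mathcal U$, and let $b=(b_i)/\mathcal U\in B$ lie outside the diagonal copy of $X$. Since $X$ is finite, $b_i\notin X$ for almost all $i$. Since $\Sigma$ is finite, there are a single $\tau\in\Sigma$ and embeddings $\varphi_i\colon\bA\to\bA$ with $\varphi_i(a)=\tau(b_i)$ for almost all $i$. The embedding $x\mapsto(\varphi_i(x))/\mathcal U$ sends the generator $a$ to $\tau(b)\in B$, so its image lies in $B$. This proves (i).

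By (P3) and (i), each subdirectly irreducible member of $\V(\bA)$ is simple, and is isomorphic to $\bX$ or contains a copy of $\bA$. So every proper subvariety of $\V(\bA)$ lies in $\V(\bX)$. Finally $\bA\notin\V(\bX)$, again by (P3).
\end{proof}

\section{Frames with a flexible point}

The next construction is an instance of the ternary frame semantics of Routley and Meyer \cite{RM}. Associativity comes from a point $m$ that occurs in no nontrivial forbidden triple. This device is borrowed from the flexible atoms of relation algebra theory; see \cite{HH}.

Let $W$ be a poset with an order-reversing involution $*$, a minimal element $o$ with $o\le o^*$, and an element $m=m^*\neq o$. Let $F$ be a ternary relation on $W\setminus\{o,m\}$ that is invariant under permutations and contains no triple $(x,x,x^*)$. Let $N\subseteq W^3$ consist of $F$ and all permutations of the triples
\[
(o,x,y)\qquad(x,y\in W,\ x^*\not\le y).
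\]
Note that $x^*\not\le y$ is symmetric in $x$ and $y$. We call $(W,F)$ a \emph{frame} if $N$ is a down-set of $W^3$. The triples of $N$ containing $o$ always form a down-set, so only the triples below members of $F$ need to be checked.

On the lattice of down-sets of $W$, define operations by
\[
e=\{o\},\qquad \neg U=\{x:x^*\notin U\},\qquad \neg(UV)=\{z:U\times V\times\{z\}\subseteq N\}.
\]
Call the resulting algebra $\mathbf{Dn}(W,F)$.

\begin{lem}\label{frame}
If $(W,F)$ is a frame, then $\mathbf{Dn}(W,F)$ is a $4$-potent De Morgan monoid. It has type $\bD_4$ if $o=o^*$, and type $\bC_4$ otherwise. It satisfies $U\to U=e$ for all $U\ne\emptyset,W$. If $F$ contains no triple $(x,x,x)$, it is $3$-potent.
\end{lem}

\begin{proof}
The operation $\neg$ is an order-reversing involution, and
\begin{equation}\label{sym}
UV\subseteq\neg Z\iff U\times V\times Z\subseteq N.
\end{equation}
The right side is symmetric in $U,V,Z$. This gives commutativity and the last law in \eqref{axioms}. Also $\neg(eV)=\{z:z^*\notin V\}=\neg V$, so $e$ is an identity, and $\emptyset V=\emptyset$.

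No triple $(x,x,x^*)$ lies in $N$. This follows from the hypothesis on $F$ if $x\ne o,o^*$, from $o^*\le o^*$ if $x=o$, and from $o\le o^*$ if $x=o^*$. Hence $x\in U$ implies $x^*\notin\neg(U^2)$, that is, $x\in U^2$.

Call a down-set \emph{large} if it is neither $\emptyset$ nor $e$, so that it contains a point other than $o$. We use repeatedly that
\begin{equation}\label{flex}
(m,x,y)\notin N\quad\text{whenever }x,y\ne o.
\end{equation}
By \eqref{flex}, a product of two large sets contains $m$. So if $U,V,Z,Y$ are large, then $ZY\not\subseteq\neg(UV)$, and \eqref{sym} gives $(UV)Z\not\subseteq\neg Y$. Thus $\neg((UV)Z)$ is $\emptyset$ or $e$. It is $e$ iff $(UV)Z\subseteq\neg e$, iff $UV\subseteq\neg Z$. Consequently, for large $U,V,Z$,
\begin{equation}\label{triple}
(UV)Z=\begin{cases} f&\text{if }U\times V\times Z\subseteq N,\\ W&\text{otherwise.}\end{cases}
\end{equation}
This is symmetric in $U,V,Z$, so multiplication is associative. We therefore have a De Morgan monoid, and it is simple by (P2).

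The set $f=W\setminus\{o^*\}$ contains $m$. If $V$ is large, then $\neg(fV)\subseteq e$ by \eqref{flex}, and $fV\not\subseteq f$ because $V\not\subseteq e$. Hence $fV=W$. In particular $f^2=W$, so $\{\emptyset,e,f,W\}$ is a subalgebra. It is $\bC_4$ if $o\ne o^*$, and $\bD_4$ otherwise. By \eqref{triple}, $U^4=W$ for all large $U$, and even $U^3=W$ if $F$ has no constant triple.

Finally let $U\ne\emptyset,W$. If $U\in\{e,f\}$, then $U\to U=\neg(ef)=e$. Otherwise $U$ and $\neg U$ are large and one of them contains $m$. Then $e\subseteq U\to U=\neg(U\cdot\neg U)\subseteq e$ by \eqref{flex}.
\end{proof}

From now on we write $s(x)=\neg(x^2)$.

\section{Continuum many $3$-potent covers}\label{three}

\begin{thm}\label{threepotent}
Each of $\V(\bC_4)$ and $\V(\bD_4)$ has $\cont$ s-covers that are $3$-potent.
\end{thm}

\begin{proof}
Fix $\bX\in\{\bC_4,\bD_4\}$. Let $H=\{h_0,h_1,\dots\}$ and $P=\{p_1,p_2,\dots\}\cup\{p_\infty\}$. Start with the chain
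\[
h_0<h_1<\dots<m<\dots<h_1^*<h_0^*
\]
and add the points of $P$ as isolated points fixed by $*$. If $\bX=\bD_4$, add an isolated point $o=o^*$. If $\bX=\bC_4$, add points $o,o^*$ with $o<m<o^*$, and only those further comparabilities forced by transitivity. Call the resulting poset $W$. In both cases $H\cup P$ is a down-set.

For $S\subseteq\{3,4,5,\dots\}$, let $F_S$ consist of all permutations of the triples
\[
(h_j,h_k,p_i)\ \ (j+k\le i),\qquad (h_0,p_i,p_j)\ \ (\text{all }i,j),\qquad (p_1,p_2,p_i)\ \ (i\in S).
\]
This is a down-set of $W^3$ with no triple $(x,x,x)$ or $(x,x,x^*)$. By Lemma~\ref{frame}, $\mathbf{Dn}(W,F_S)$ is $3$-potent and has type $\bX$. Let $\bA_S$ be its subalgebra generated by $a=\{h_0\}$. Write $U^\circ=U\setminus\{o\}$.

\smallskip
\emph{Step 1: for every down-set $U\notin X$,}
\begin{equation}\label{recover}
a\in\{\,s(U),\ s(\neg U),\ s(s(U\wedge\neg U))\,\}.
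\end{equation}

First suppose $\emptyset\ne V^\circ\subseteq P$. For $p\in P$, the only $z$ with $(p,p,z)\in N$ is $h_0$. Also $V\times V\times\{h_0\}\subseteq N$. Hence $s(V)=a$.

Next suppose $\emptyset\ne V^\circ\subseteq H$. Then $p_\infty\in s(V)^\circ\subseteq P$, so $s(s(V))=a$ by the previous case.

To prove \eqref{recover} we may replace $U$ by $\neg U$, and so assume $m\notin U$. Then $\emptyset\ne U^\circ\subseteq H\cup P$. If $U$ misses $H$, the first case applies to $U$. Otherwise $(U\wedge\neg U)^\circ=U\cap H\neq\emptyset$, and the second case applies to $U\wedge\neg U$.

By Lemma~\ref{criterion}, applied with the identity embedding, $\V(\bA_S)$ is an s-cover of $\V(\bX)$.

\smallskip
\emph{Step 2: the pair $(\bA_S,a)$ determines $S$.}

Define terms $U\diamond V=e\vee\neg(UV)$ and $\kappa(U)=e\vee(U\wedge\neg U)$. Suppose that $U$ and $V$ both properly contain $e$, and let $z\ne o$. By the definition of $N$,
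\[
z\in U\diamond V\iff U^\circ\times V^\circ\times\{z\}\subseteq F_S\ \text{ and }\ z^*\notin U\cup V .
\]
Put $I_0=e\vee a$ and, for finite $n\ge1$,
\[
I_n=\{o,h_0,\dots,h_n\},\qquad Q_n=\{o\}\cup\{p_i:n\le i\le\infty\},\qquad P_n=\{o,p_n\}.
\]
The displayed equivalence gives $I_0\diamond Q_n=I_n\cup\{p_i:i<n\}$, and
\[
Q_1=I_0\diamond I_0,\qquad I_n=\kappa(I_0\diamond Q_n),\qquad Q_{n+1}=I_n\diamond I_1,\qquad P_n=e\vee(Q_n\wedge\neg Q_{n+1}).
\]
So there are unary terms $\pi_n$, independent of $S$, with $\pi_n(a)=P_n$. Moreover, $P_1\diamond P_2=\{o,h_0\}\cup\{p_i:i\in S\}$. Therefore
\begin{equation}\label{code}
n\in S\iff \pi_n(a)\le\pi_1(a)\diamond\pi_2(a).
\end{equation}

\smallskip
\emph{Step 3: the varieties are distinct.}

Suppose $\V(\bA_S)=\V(\bA_{S'})$. By Lemma~\ref{criterion} there is an embedding $\varphi\colon\bA_S\to\bA_{S'}$. In $\bA_S$ we have $s(a)=Q_1$, $s(\neg a)=\emptyset$ and $s(s(a\wedge\neg a))=a$. Applying \eqref{recover} to $\varphi(a)$ gives $a\in\{\varphi(Q_1),\emptyset,\varphi(a)\}$. Since $e\le\varphi(Q_1)$ and $e\not\le a$, it follows that $\varphi(a)=a$. Now \eqref{code} yields $S=S'$.
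\end{proof}

\section{Continuum many semilinear covers}\label{chains}

In Section~\ref{three}, every element outside $X$ recovered one fixed generator. For chains we use self-similarity instead: every element outside $C_4$ will generate a rescaled copy of the whole algebra.

\subsection{A self-similar ordered set}
Fix a transcendental real $\lambda>0$. For real $x,y,z$ put
\begin{align*}
\Phi(x,y,z)&=x+y+z+\lambda\max\{x,y,z\},\\
g(x,y)&=\min\Bigl\{-x-y-\lambda\max\{x,y\},\ -\frac{x+y}{1+\lambda}\Bigr\}.
\end{align*}
The function $\Phi$ is symmetric and increasing in each variable, and
\begin{equation}\label{Phi}
\Phi(x,y,z)\le0\iff z\le g(x,y).
\end{equation}
Let $H_\lambda$ be the least set of reals that contains $1$ and is closed under $g$. It is countable. Let $\bH_\lambda=\langle H_\lambda;\le,g\rangle$ and $\sigma(x)=g(x,x)$. Then
\[
\sigma(x)=-(2+\lambda)x\quad(x>0),\qquad \sigma(x)=-\frac{2x}{1+\lambda}\quad(x<0).
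\]
It follows that, for $x>0$,
\begin{equation}\label{ab}
\sigma(\sigma(x))=\alpha_\lambda x,\qquad \sigma\bigl(g(x,\sigma(\sigma(x)))\bigr)=\beta_\lambda x,
\end{equation}
where
\[
\alpha_\lambda=\frac{2(2+\lambda)}{1+\lambda}>2,\qquad \beta_\lambda=\frac{2(5+2\lambda)}{1+\lambda}.
\]
In particular, $H_\lambda$ is unbounded above.

\begin{lem}\label{H}
\begin{enumerate}
\item[(i)] $0\notin H_\lambda$. Hence, for each $x\in H_\lambda$, one of $x$ and $\sigma(x)$ is positive.
\item[(ii)] If $0<c\in H_\lambda$, then $x\mapsto cx$ is an embedding of $\bH_\lambda$ into itself.
\item[(iii)] There is a set $\Lambda$ of $\cont$ positive transcendental numbers such that, for $\lambda,\mu\in\Lambda$, the structure $\bH_\lambda$ embeds in $\bH_\mu$ only if $\lambda=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\lambda$ is transcendental, there is a ring homomorphism
\[
\rho\colon\mathbb Z[\lambda,(1+\lambda)^{-1}]\to\mathbb Z/3\mathbb Z\quad\text{with}\quad\rho(\lambda)=0.
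\]
If $\rho(x)=\rho(y)=1$, then both expressions in the definition of $g(x,y)$ are sent to $-2=1$. So $H_\lambda\subseteq\rho^{-1}(1)$.

(ii) For $c>0$ we have $g(cx,cy)=c\,g(x,y)$. Thus $cH_\lambda$ is the closure of $\{c\}$ under $g$, which lies in $H_\lambda$.

(iii) Put $\theta(\lambda)=\log\beta_\lambda/\log\alpha_\lambda$, and let $\psi\colon\bH_\lambda\to\bH_\mu$ be an embedding. An element $x$ is positive iff $\sigma(x)<x$, so $c=\psi(1)$ is positive. By \eqref{ab}, $\psi(\alpha_\lambda^j)=\alpha_\mu^jc$ and $\psi(\beta_\lambda^k)=\beta_\mu^kc$ for all positive integers $j,k$. Comparing these elements shows that $j/k<\theta(\lambda)$ iff $j/k<\theta(\mu)$. Hence $\theta(\lambda)=\theta(\mu)$.

The formula for $\theta$ defines a continuous function on $(0,\infty)$. Its limit at $0$ is $\log10/\log4<2$, and its limit at $\infty$ is $2$. So its range contains an interval. As there are only countably many algebraic numbers, $\theta$ takes $\cont$ values at transcendental arguments. Let $\Lambda$ contain one such argument for each value.
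\end{proof}

\subsection{The chains}
Let $W$ be the chain $o<H_\lambda<m<H_\lambda^*<o^*$, where $H_\lambda^*$ is a reversed copy of $H_\lambda$. Let
\[
F=\{(x,y,z)\in H_\lambda^3:\Phi(x,y,z)\le0\}.
\]
This is a down-set of $H_\lambda^3$, and every triple from $H_\lambda\cup\{o\}$ that contains $o$ lies in $N$. So $(W,F)$ is a frame.

For $x\in H_\lambda$ write $[x]=\{y\in W:y\le x\}$. Then $\bot<e<[x]<\neg[y]<f<\top$ for all $x,y\in H_\lambda$. By \eqref{Phi}, \eqref{flex} and (P1),
\begin{equation}\label{table}
[x]\cdot[y]=\neg[g(x,y)],\qquad
[x]\cdot\neg[y]=\begin{cases}f&\text{if }x\le y,\\ \top&\text{if }x>y,\end{cases}\qquad
\neg[x]\cdot\neg[y]=\top .
\end{equation}
Together with \eqref{fx}, this shows that
\[
L_\lambda=\{\bot,e,f,\top\}\cup\{[x],\neg[x]:x\in H_\lambda\}
\]
is the universe of a subalgebra $\bL_\lambda$ of $\mathbf{Dn}(W,F)$, generated by $[1]$. It is a $4$-potent chain of type $\bC_4$.

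\begin{thm}\label{semilinear}
The varieties $\V(\bL_\lambda)$, $\lambda\in\Lambda$, are distinct semilinear $4$-potent s-covers of $\V(\bC_4)$.
\end{thm}

\begin{proof}
By \eqref{table}, each embedding $\bH_\lambda\to\bH_\mu$ induces an embedding $\bL_\lambda\to\bL_\mu$. Conversely, the elements $[x]$ are exactly the $u$ with $e<u<\neg u$, so each embedding $\bL_\lambda\to\bL_\mu$ induces an embedding $\bH_\lambda\to\bH_\mu$.

Let $u\in L_\lambda\setminus C_4$. Then $u\wedge\neg u=[x]$ for some $x$, and $s(u\wedge\neg u)=[\sigma(x)]$. By Lemma~\ref{H}(i), one of these is $[c]$ with $c>0$. By Lemma~\ref{H}(ii), some embedding $\bL_\lambda\to\bL_\lambda$ sends $[1]$ to $[c]$. So Lemma~\ref{criterion} shows that $\V(\bL_\lambda)$ is an s-cover. It is semilinear by (P3).

If $\V(\bL_\lambda)=\V(\bL_\mu)$, then $\bL_\lambda$ embeds in $\bL_\mu$ by Lemma~\ref{criterion}. Hence $\lambda=\mu$ by Lemma~\ref{H}(iii).
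\end{proof}

Theorems~\ref{threepotent} and \ref{semilinear} give all the infinite entries in Theorem~\ref{A}.

\begin{proof}[Proof of Theorem~\ref{C}]
The proper subvarieties of $\V(\bL_\lambda)$ are $\V(\bC_4)$ and the trivial variety. Since $\bL_\lambda$ is infinite and simple, J\'onsson's Theorem \cite[\S IV.6]{BS} shows that no finite algebra generates $\V(\bL_\lambda)$. This proves the first assertion.

Write $\bA^-$ for the $e$-free reduct of $\bA$. By J\'onsson's Theorem, each subdirectly irreducible member of $\V(\bL_\lambda^-)$ is a homomorphic image of a subalgebra $\bB$ of an ultrapower of $\bL_\lambda^-$. By Lemma~\ref{frame} and \L o\'s's Theorem, $x\to x=e$ in that ultrapower whenever $x\ne\bot,\top$. So either $B=\{\bot,\top\}$ and $\bB\cong\mathbf2^-$, or $e\in B$. In the latter case $\bB$ is the reduct of a simple De Morgan monoid, and by Lemma~\ref{criterion}(i) it is isomorphic to $\bC_4^-$ or contains a copy of $\bL_\lambda^-$.

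In all cases $\bB$ is a simple chain, since constants do not affect congruences. Thus the nontrivial subvarieties of $\V(\bL_\lambda^-)$ are
\[
\V(\mathbf 2^-)\subsetneq\V(\bC_4^-)\subsetneq\V(\bL_\lambda^-),
\]
and the last is not generated by a finite algebra.

If $\V(\bL_\lambda^-)=\V(\bL_\mu^-)$ with $\lambda,\mu\in\Lambda$, then $\bL_\lambda^-$ embeds in $\bL_\mu^-$. The embedding preserves $e$, because in both algebras $e=x\to x$ for all but two values of $x$. So $\lambda=\mu$.
\end{proof}

\section{Covers with a proper idempotent}

In this section $\bA$ has type $\bX\in\{\bC_4,\bD_4\}$. A \emph{proper idempotent} is an element $t=t^2$ with $e<t<\top$. For such a $t$ we always write
\[
n=\neg t,\qquad w=t\wedge n,\qquad b=t\wedge f.
\]
Thus $\bot<n<f$ and $\neg b=n\vee e$.

The set $A_t=\{x:tx=x\}=\{x:tx\le x\}$ is closed under $\cdot,\wedge,\vee$ and, by \eqref{axioms}, under $\neg$. It is a De Morgan monoid with identity $t$. For $x\in A_t$ we have $e\le x$ iff $t\le x$. Also $w\le w^2\le tw=w$, so $w$ is idempotent.

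\begin{lem}\label{kinds}
If $\bA$ has a proper idempotent, then it has one of one of the following kinds:
\begin{enumerate}
\item[(a)] $t=n$;
\item[(b)] $t<n$ and $n^2=\top$;
\item[(c)] $n<t$;
\item[(d)] $w=\bot$ and $n^2=\top$;
\item[(e)] $t,n$ are incomparable, $w\ne\bot$, $wn=n$ and $n^2=\top$.
\end{enumerate}
If $\bX=\bD_4$, kinds \textup{(a)} and \textup{(b)} do not occur. If $\bX=\bC_4$, we can avoid kind \textup{(e)}, and we can require $n\vee e<b$ in kind \textup{(c)}.
\end{lem}

\begin{proof}
Let $t$ be a proper idempotent and put $u=(t\vee n)^2=t\vee n\vee n^2$. By (P1), applied in $A_t$, the element $u$ is idempotent. Also $\neg u\le n\le u$. If $u\ne\top$, then $u$ is a proper idempotent of kind (a) or (c).

So assume that $u=\top$ for every proper idempotent $t$. Then $n\not\le t$, since otherwise $u=t$. Hence $n^2\not\le f$, so $e\le n^2$ by (P2), and therefore $t\le n^2$. It follows that $n^2=u=\top$. If $t\le n$ or $w=\bot$, then $t$ has kind (b) or (d).

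We may now assume that, for every proper idempotent, $t$ and $n$ are incomparable, $w\ne\bot$ and $n^2=\top$. Fix one, and put $t'=w\to w$. This is an idempotent with $t\le t'$, and $t'\ne\top$ because $\top w=\top\ne w$. Its negation is
\[
n'=w\cdot\neg w=w(t\vee n)=w\vee wn=wn .
\]
Hence $w\le w':=t'\wedge n'$, and $n'=t'n'\ge w'n'\ge w\cdot wn=n'$. So $t'$ has kind (e).

Kinds (a) and (b) imply $e\le t\le n\le f$, which fails in $\bD_4$.

Now let $\bX=\bC_4$. If $t$ has kind (e), then $w\notin\{\bot,e\}$, since $t\not\le n$. So $v=w\vee e$ is a proper idempotent with $v\le f$. Then $v\le\neg v$, and $(\neg v)^2\ge n^2=\top$. Thus $v$ has kind (b). If $t$ has kind (c), then $n\vee e\le b$. If equality holds, then $b$ is idempotent and $b=\neg b$, so $b$ has kind (a).
\end{proof}

By Lemma~\ref{kinds}, if $\bA$ has a proper idempotent, then it has one that fits a row of the following table. The last two columns are explained by the next lemma.
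\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{c|c|c|c|l|c}
 &\bX&\text{kind}&\text{condition}&\text{elements besides }\bot,e,f,\top&\text{size}\\ \hline
\bE_1&\bC_4&\text{(a)}& &t&5\\
\bE_2&\bC_4&\text{(b)}& &t,\ n&6\\
\bE_3&\bC_4&\text{(c)}&n\vee e<b&t,\ n,\ b,\ \neg b&8\\
\bE_4&\bC_4&\text{(d)}&b=e&t,\ n&6\\
\bE_5&\bC_4&\text{(d)}&b>e&t,\ n,\ b,\ \neg b&8\\ \hline
\bE_6&\bD_4&\text{(c)}&b=n&t,\ n&6\\
\bE_7&\bD_4&\text{(c)}&b>n&t,\ n,\ b,\ \neg b&8\\
\bE_8&\bD_4&\text{(d)}& &t,\ n,\ b,\ \neg b&8\\
\bE_9&\bD_4&\text{(e)}&b=w&t,\ n,\ b,\ \neg b&8\\
\bE_{10}&\bD_4&\text{(e)}&b>w&t,\ n,\ b,\ \neg b,\ w,\ \neg w,\ w\vee e,\ b\vee n&12
\end{array}
\]

\begin{lem}\label{ten}
If $t$ fits row $i$, then the listed elements, with $\bot,e,f,\top$, form a subalgebra $\bE_i$ whose isomorphism type depends only on $i$. It is $2$-potent and is generated by each of its elements outside $X$. Different rows give non-isomorphic algebras.
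\end{lem}

\begin{proof}
\emph{The lattice.} Let $E$ be the sublattice generated by $X\cup\{t,n\}$. It is closed under $\neg$.
\begin{itemize}
\item In rows 1 and 2, $E$ is the chain $\bot<e<t\le n<f<\top$.
\item In row 3, its order is $\bot<e,n<n\vee e<b<t,f<\top$, where the pairs $e,n$ and $t,f$ are incomparable.
\item In rows 4 and 5, $t$ and $n$ are complements. So $E$ is the product of the chains $\bot<e\le b<t$ and $\bot<n$, with $f=b\vee n$.
\item In rows 6--10, $e$ and $f$ are complements. So $E$ is the product of $\{\bot,e\}$ and $\{\bot,w,b,n,b\vee n,f\}$. Here $t=b\vee e$, the elements $b,n$ lie strictly between $\bot$ and $f$, and $b\wedge n=w$. Also $b\vee n=\neg(w\vee e)$, which equals $f$ iff $w=\bot$. The five rows say, respectively, that $b=n$; that $n<b$; that $w=\bot$; that $b<n$; and that $b,n$ are incomparable with $w\ne\bot$.
\end{itemize}
In each case the row determines the lattice and its involution. Every element of $E$ is a (possibly empty) join of elements of $\{e,f,w,n,t,b,\top\}$.

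\emph{Multiplication.} It suffices to compute products of these elements. Products with $e$, $f$ or $\top$ are given by (P2) and \eqref{fx}. The element $t$ acts as an identity on $w,n,t$, and $w^2=w$. We have $wn=\bot$ in kind (d), and $wn=n$ otherwise. We have $n^2=n$ in kinds (a) and (c), and $n^2=\top$ otherwise.

In rows 1, 2, 4, 6 and 9 we have $b\in\{e,t,w\}$, so nothing remains. In the other rows $b\not\le n\vee e=\neg b$, so $b^2\not\le f$ and hence $b<b^2\le t$. As $f$ is a coatom of a distributive lattice, $t$ covers $b=t\wedge f$ in $\bA$. Therefore $b^2=t$. For $y\in\{w,n,t\}$ we get
\[
y=b^2y\le bty=by\le ty=y,
\]
so $by=y$. Thus $E$ is closed under multiplication, and the row determines all products.

\emph{Potency.} An element of $E$ below $t$ is either one of the idempotents $\bot,e,w,w\vee e,t$, or it is $b$ with $b^2=t$. Any other element lies above $f$, or lies above $n$ with $n^2=\top$, so its square is $\top$. Hence all squares are idempotent, and $x^2\le x^3\le x^4=x^2$.

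\emph{Generation.} Up to negation, an element outside $X$ is $t$ or $b$, or, in row 10, $w$ or $w\vee e$. If $b\notin X$, then $t=(b\vee e)^2$. In row 10, $w=(w\vee e)\wedge f$ and $n=w\cdot\neg w$. So each such element generates $t$, and hence all of $E$.

\emph{Distinctness.} The algebra $\bX$ and the lattice distinguish all rows except 7 and 9. The element covered by $f$ has square $t\ne\top$ in row 7, and square $\top$ in row 9.
\end{proof}

\begin{lem}\label{exist}
All ten rows occur.
\end{lem}

\begin{proof}
The algebras $\bE_1$ and $\bE_2$ are the first two pictured in \cite[\S9]{MRW2}, and $\bE_6$ is the left-hand algebra in \cite[Ex.~10.1]{MRW2}. For the others we adapt the lexicographic (wreath) product of relation algebras.

Let $\bC$ be $\bS_3$ or an algebra of type $\bC_4$ or $\bD_4$. In each case $c\top_C=\top_C$ for all $c\ne\bot$. Hence $cd\ne\bot$ whenever $c,d\ne\bot$. Let $\bG$ have type $\bD_4$, and let $J$ be its interval $[\bot,f_G]$. On the lattice $C\times J$ put
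\[
\neg(c,x)=(\neg c,\ \neg x\wedge f_G),\qquad e=(e_C,\bot).
\]
Identify $c\in C$ with $(c,\bot)$ and $x\in J$ with $(\bot,x)$. Identify $G$ with $\{\bot,\top_C\}\times J$, so that $e_G=\top_C$. Multiply two elements of $C$ as in $\bC$, and two elements of $J$ as in $\bG$. Put $cx=xc=x$ for $c\ne\bot$, and $\bot x=\bot$. In general, put
\[
(c\vee x)(d\vee y)=cd\vee cy\vee dx\vee xy .
\]
This operation is commutative and square-increasing, distributes over joins, has identity $e$, and extends the multiplication of $\bG$.

It suffices to check associativity on elements of $C\cup J$ other than $\bot$. If all three lie in $C$, or all in $J$, it is inherited. For $c,d\in C$ and $x\in J$, every bracketing gives $x$. For $c\in C$ and $x,y\in J$, every bracketing gives $xy$, because $c$ acts as an identity on $G$.

Likewise, it suffices to check $uv\le f\iff u\le\neg v$ for $u,v\in C\cup J$, where $f=(f_C,f_G)$. On $C$ this is inherited from $\bC$. On $J$ it is inherited from $\bG$, since $f_C\ne\top_C$. In the mixed case both sides are true. Together with associativity, this gives the last law in \eqref{axioms}.

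We obtain a simple De Morgan monoid $\bC\wr\bG$ in which $f^2=\top$. It has type $\bC_4$ if $e_C\le f_C$, and type $\bD_4$ otherwise. The remaining rows arise as follows.
\begin{itemize}
\item In $\bC\wr\bD_4$ take $t=(\top_C,\bot)$. Then $n=(\bot,f_G)$ and $b=(f_C,\bot)$, and $t$ has kind (d). The choices $\bC=\bS_3,\bC_4,\bD_4$ give rows 4, 5, 8.
\item In $\bC\wr\bE_6$ take $t=(\top_C,n_G)$, where $n_G$ is the element $n$ of $\bE_6$. Then $n=(\bot,n_G)$ and $b=(f_C,n_G)$, and $t$ has kind (c). The choices $\bC=\bC_4,\bD_4$ give rows 3, 7.
\item In $\bC\wr\bD_4$ with $\bC=\bE_6$ or $\bE_7$, take $t=(t_C,\bot)$. Then $n=(n_C,f_G)$, $w=(n_C,\bot)$ and $b=(b_C,\bot)$, and $t$ has kind (e). This gives rows 9, 10.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemmas~\ref{criterion}, \ref{ten} and \ref{exist}, the varieties $\V(\bE_i)$ are ten distinct s-covers. If a simple member of an s-cover $\mathsf K$ has a proper idempotent, then it contains some $\bE_i$, and so $\mathsf K=\V(\bE_i)$.

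Now let $\bA$ have type $\bX$ and no proper idempotent, and let $x\ne\bot,\top$. The element $x\to x$ is an idempotent above $e$. It is not $\top$, because $\top x=\top\not\le x$. So it is $e$.
\end{proof}

\section{The finite entries of Theorem~\ref{A}}

The ten varieties $\V(\bE_i)$ are $2$-potent, and exactly two of them are semilinear. Let $\mathsf K$ be any other $k$-potent s-cover of $\V(\bX)$, and let $\bA\in\mathsf K$ be simple with $\bA\not\cong\bX$. Then $\bA$ has no proper idempotent, and
\begin{equation}\label{low}
x\cdot\neg x=f\quad(x\ne\bot,\top),\qquad\qquad x^k=\top\quad(x\ne\bot,e).
\end{equation}
The first statement is Theorem~\ref{B}. For the second, $y=x^k$ is idempotent, so $y\vee e$ is an idempotent strictly above $e$. Hence $y\vee e=\top$, and $y=y(y\vee e)=y\top=\top$.

Any subalgebra of $\bA$ other than $\bX$ generates $\mathsf K$. In each case below we find a small one. Note that if $k=2$, then $x\wedge\neg x\le e$ for all $x$, by \eqref{low} and the inequality $(x\wedge\neg x)^2\le f$.

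\subsection*{The case $k=2$, $\bX=\bD_4$}
As $e,f$ are complements and $A\ne D_4$, there is an $x$ with $\bot<x<f$. Put $y=\neg x\wedge f$. Then $x\wedge y=\bot$, $x\vee y=f$, $\neg x=y\vee e$ and $\neg y=x\vee e$. By \eqref{low}, $xy\vee x=f=xy\vee y$. Distributivity gives $xy=xy\vee(x\wedge y)=f$. Also $x^2=y^2=\top$.

So $e,x,y$ are the atoms of a uniquely determined eight-element subalgebra. This algebra exists: it is $\mathbf{Dn}(W,\emptyset)$, where $W$ is a three-element antichain fixed pointwise by $*$. It is $2$-potent, has no proper idempotent, and is generated by each element outside $D_4$. By Lemma~\ref{criterion} it generates an s-cover. The total is $5+1=6$.

\subsection*{The case $k=2$, $\bX=\bC_4$}
Suppose first that $e<a<f$ for some $a$. Then $a\wedge\neg a=e$ and $a\vee\neg a=f$.

Otherwise choose $x\notin C_4$. The elements $(x\vee e)\wedge f$ and $(\neg x\vee e)\wedge f$ lie in $[e,f]=\{e,f\}$ and are negations of each other. Replacing $x$ by $\neg x$ if necessary, we may assume that $a=x\vee e$ satisfies $a\wedge f=e$. Since $a>e$, we have $a\not\le f$, that is, $e\not\le\neg a$. Hence $a\wedge\neg a=\bot$ and $\neg a\vee e=f$.

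In both situations $C_4\cup\{a,\neg a\}$ is a six-element sublattice. By \eqref{low}, $a^2=(\neg a)^2=\top$ and $a\cdot\neg a=f$, so it is a subalgebra. The two algebras so obtained are the fourth and sixth pictured in \cite[\S9]{MRW2}. Both are $2$-potent, have no proper idempotent, and generate s-covers. Neither is a chain. The total is $5+2=7$, of which exactly $2$ are semilinear.

\subsection*{The semilinear case with $k=3$}
Here $\bA$ is a chain. Choose $x$ with $e<x\le\neg x$, and put $z=\neg(x^2)\ge e$. Since $(x\wedge z)^3\le x^2z\le f$, \eqref{low} gives $x\wedge z=e$. As $\bA$ is a chain, $z=e$, that is, $x^2=f$. Also $x\cdot\neg x=f$. If $x<\neg x$, then $(\neg x)^2\not\le f$, so $(\neg x)^2=\top$.

Thus $C_4\cup\{x,\neg x\}$ is one of two subalgebras, according as $x=\neg x$ or $x<\neg x$. They are the algebra $\bA_2$ of \cite[Ex.~9.1]{MRW2} and the third algebra pictured in \cite[\S9]{MRW2}. Both are $3$-potent chains with no proper idempotent, and both generate s-covers. The total is $2+2=4$.

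\medskip
This completes the proof of Theorem~\ref{A}.\qed

\section{Relation algebras: proof of Theorem~\ref{D}}

Fix $\lambda\in\Lambda$, write $H=H_\lambda$, and keep the notation $\Phi,g,\sigma$ of Section~\ref{chains}.

\subsection*{A coloured graph}
There is a countably infinite complete graph, with vertex set $\Omega$ and an edge colouring $\chi$ by elements of $H$, such that:
\begin{enumerate}
\item[(R1)] the colours $x,y,z$ of any triangle satisfy $\Phi(x,y,z)>0$;
\item[(R2)] every vertex lies on an edge of every colour;
\item[(R3)] if $\chi(pq)=z$ and $x,y\in H$ satisfy $\Phi(x,y,z)>0$, then some vertex $v\ne p,q$ has $\chi(pv)=x$ and $\chi(vq)=y$.
\end{enumerate}
We use the usual step-by-step method \cite{HH}. Suppose we have a finite coloured complete graph satisfying (R1), and one instance of (R2) or (R3) to meet. Add a new vertex with the one or two prescribed edges. Give all its other edges a single colour $c\in H$, so large that every triangle with an edge of colour $c$ satisfies (R1). This is possible because $H$ is unbounded above and only finitely many other colours are in use. The only possible new triangle without such an edge is the one prescribed in (R3), and it satisfies (R1) by hypothesis. As $H$ is countable, all instances can be met in countably many steps. Take the union of the resulting graphs.

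Identify each $U\subseteq H$ with the symmetric relation $\{(p,q):p\ne q,\ \chi(pq)\in U\}$. Thus $H$ is the complement of the identity relation $\id$. By (R1)--(R3), the composite $U;V$ satisfies
\begin{equation}\label{comp}
(U;V)\setminus\id=\{z\in H:\Phi(x,y,z)>0\text{ for some }x\in U,\ y\in V\}.
\end{equation}
It contains $\id$ if $U\cap V\ne\emptyset$, and is disjoint from $\id$ otherwise.

\subsection*{The algebra}
For $x\in H$ let $r_x=\{y\in H:y\le x\}$, and call these sets \emph{rays}. Let $\mathcal B$ be the Boolean algebra of subsets of $H$ generated by the rays. For $x_1<\dots<x_k$, the subalgebra generated by $r_{x_1},\dots,r_{x_k}$ has the $k+1$ atoms
\begin{equation}\label{atoms}
r_{x_1},\quad r_{x_2}\setminus r_{x_1},\quad\dots,\quad r_{x_k}\setminus r_{x_{k-1}},\quad H\setminus r_{x_k}.
\end{equation}
So a nonempty $U\in\mathcal B$ either has a maximum or is unbounded above. Exactly one of $U$ and $H\setminus U$ is unbounded above.

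Let $\gamma(u,v)$ be the term denoting the complement of $\id\cup(u;v)$. For nonempty $U,V\in\mathcal B$, \eqref{Phi} and \eqref{comp} give
\begin{equation}\label{gamma}
\gamma(U,V)=\begin{cases} r_{g(\max U,\max V)}&\text{if both maxima exist,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
Hence $\{U,\ U\cup\id:U\in\mathcal B\}$ is the universe of a subalgebra $\bR_\lambda$ of the algebra of all binary relations on $\Omega$. It is a simple, symmetric, representable relation algebra with least subalgebra $\bT$. It is generated by $r_1$, since $\gamma(r_x,r_y)=r_{g(x,y)}$.

\subsection*{It generates a cover}
Let $0<c\in H$. By Lemma~\ref{H}(ii) and \eqref{atoms}, the map $r_x\mapsto r_{cx}$ extends to a Boolean embedding of $\mathcal B$ into itself. This embedding sends a set with maximum $x$ to a set with maximum $cx$, and it preserves being unbounded above. By \eqref{gamma}, it extends to an embedding $\bR_\lambda\to\bR_\lambda$, which sends $r_1$ to $r_c$.

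Now let $u\in R_\lambda\setminus T$. Both $H\cap u$ and $H\setminus u$ are nonempty, and one of them, say $U$, has a maximum $x$. Then
\[
\gamma(U,U)=r_{\sigma(x)},\qquad \gamma(r_{\sigma(x)},r_{\sigma(x)})=r_{\sigma(\sigma(x))}.
\]
By Lemma~\ref{H}(i), one of these is $r_c$ with $c>0$. So the hypothesis of Lemma~\ref{criterion} holds with four terms, and $\V(\bR_\lambda)$ is a join-irreducible cover of $\V(\bT)$. Its members are symmetric and representable, since the representable relation algebras form a variety \cite{HH}.

\subsection*{The covers are distinct}
Suppose $\V(\bR_\lambda)=\V(\bR_\mu)$ with $\lambda,\mu\in\Lambda$. By Lemma~\ref{criterion} there is an embedding $\varphi\colon\bR_\lambda\to\bR_\mu$. Put $\alpha=\alpha_\lambda$. By \eqref{ab}, $r_\alpha=\gamma(r_{\sigma(1)},r_{\sigma(1)})$. So $\varphi(r_\alpha)$ is a nonempty set of the form $\gamma(U,U)$ with $\emptyset\ne U\subseteq H_\mu$. By \eqref{gamma} it is a ray.

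The set $\alpha H_\lambda$ is the closure of $\{\alpha\}$ under $g$. So \eqref{gamma} shows that, for each $x\in H_\lambda$, we have $\varphi(r_{\alpha x})=r_{\psi(x)}$ for a unique $\psi(x)\in H_\mu$. The map $\psi$ is strictly increasing and preserves $g$, so it embeds $\bH_\lambda$ in $\bH_\mu$. By Lemma~\ref{H}(iii), $\lambda=\mu$. Since $|\Lambda|=\cont$, Theorem~\ref{D} follows.\qed

\end{document}
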